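\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\st}{st}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Universality of complexes of pattern-avoiding injective words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The injective words on $[n]$ which avoid a permutation pattern $\sigma$ form a cell complex $\I_n^\sigma$. Elizalde, Hanlon, and Hersh shelled these complexes for many patterns and asked whether they are always shellable. We show that they need not even have the homology of a wedge of spheres. In fact, there is a single pattern $\sigma$ such that every finite simplicial complex has an iterated suspension which is a homotopy retract of $\I_n^\sigma$ for all large $n$. Hence, every finitely generated abelian group occurs as a direct summand in the homology of these complexes, and for large $n$ they have no shelling, pure or nonpure.

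Such patterns are common. They include almost every permutation which has both an ascending and a descending bond, and so make up a limiting proportion of at least $(1-1/e)^2\approx 0.40$ of all patterns. As a further consequence, the proportion of patterns whose complexes are all pure tends to exactly $2/e-1/e^2$.
\end{abstract}

\section{Introduction}

The complex of injective words $\I_n$ is a standard tool in homological stability and a basic example in topological combinatorics. Its cells are the words on $[n]$ with no repeated letter, and the faces of a word are its subwords. Farmer showed in \cite{Farmer} that its reduced homology lies in the top degree, and Bj\"orner and Wachs explained this by a lexicographic shelling in \cite{BW83}. In \cite{EHH}, Elizalde, Hanlon, and Hersh introduced the subcomplex $\I_n^\sigma$ of words which avoid a permutation pattern $\sigma$. This paper studies how complicated the topology of $\I_n^\sigma$ can be when $\sigma$ is fixed and $n$ grows.

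Small examples suggest that it is very simple. The complex $\I_2$ is a circle made of the two edges $12$ and $21$. The complex $\I_3$ has six triangles and is homotopy equivalent to a wedge of two $2$-spheres. Removing the triangle $312$ leaves $\I_3^{312}$, which is homotopy equivalent to one $2$-sphere. More generally, it is proved in \cite{EHH} that $\I_n^\sigma$ is pure and shellable whenever $\sigma$ begins or ends with its largest or smallest letter. For these patterns $\I_n^\sigma$ is homotopy equivalent to a wedge of spheres of the top dimension $n-1$. Question 12.1 of \cite{EHH} asks how much of this picture holds for every pattern, and in particular whether $\I_n^\sigma$ is always shellable.

The recent preprint \cite{NP} shows that $\I_n^\sigma$ can fail to be pure. Failure of purity does not by itself restrict the topology. A nonpure complex can be shellable, and it can have all of its homology in the top degree. Our main theorem says that, up to suspension, one fixed pattern already produces every finite complex as a retract.

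A \textbf{bond} of $\sigma$ is a pair of entries which are adjacent both in position and in value. It is \textbf{ascending} or \textbf{descending} according to the order of the two entries. For instance, $34$ is an ascending bond of $134652$ and $65$ is a descending bond.

\begin{theorem}\label{thm:intro}
There are sets $\G_k\subseteq S_k$ with the following properties.
\begin{itemize}
\item[(1)] Every $\sigma\in\G_k$ has both an ascending and a descending bond, and all but $o(k!)$ of the permutations in $S_k$ with both kinds of bond belong to $\G_k$. In particular, $|\G_k|/k!\to(1-1/e)^2$.
\item[(2)] Let $\sigma\in\G_k$ and let $X$ be any finite simplicial complex. Then for every sufficiently large $n$, some iterated suspension of $X$ is a homotopy retract of $\I_n^\sigma$.
\end{itemize}
\end{theorem}

Part (1) is Corollary~\ref{cor:density} and part (2) is Theorem~\ref{thm:universal}. We stress that $\sigma$ does not depend on $X$. Corollary~\ref{cor:torsion} deduces that the homology of $\I_n^\sigma$ contains any prescribed torsion once $n$ is large. Thus, $\I_n^\sigma$ is not homotopy equivalent to a wedge of spheres of any dimensions, and the shellability question has a negative answer even if nonpure shellings are allowed. To our knowledge, torsion had not been found in these complexes before.

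We also obtain two quantitative statements. In Corollary~\ref{cor:degrees}, we show that for $\sigma\in\G_k$ the complex $\I_n^\sigma$ has nonzero rational homology in a number of degrees which is linear in $n$. In Corollary~\ref{cor:pure}, we determine the limiting proportion of patterns whose complexes are all pure. This shows that the phenomenon found in \cite{NP} occurs for about $40\%$ of all long patterns.

The proof builds a $\sigma$-avoiding word $w$ out of many copies of $\sigma$, each with one or two entries removed. Six of these incomplete copies confine a missing letter to a single place in $w$, and one more can forbid two missing letters from being inserted together. In this way the link of $w$ becomes the independence complex of a graph. Blocking an empty row by incomplete copies of a pattern is the method of witnesses from the saturation theory of $0$-$1$ matrices, due to Fulek and Keszegh \cite{FK} and developed by Geneson \cite{Geneson} and Berendsohn \cite{Berendsohn}. In particular, our use of one copy missing its first entry and one missing its last entry follows \cite{Geneson}. Those witnesses may have several entries in one row. Ours may not, and this is the reason bonds are needed. Witnesses and the presence of both kinds of bond also figure in the work of Albert, Atkinson, Homberger, and Pantone on deflatability \cite{AAHP}. The main difficulty here is to show that an unbounded number of interleaved copies creates no unintended occurrence of $\sigma$.

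The paper is organized in the following way. Section~\ref{sec:background} reviews patterns, injective words, and independence complexes. Section~\ref{sec:generic} isolates the properties of a random pattern which we use. In Section~\ref{sec:config}, we attach a point configuration to a graph and determine which additions to it create $\sigma$. Section~\ref{sec:universal} turns this configuration into a retract of $\I_n^\sigma$, and Section~\ref{sec:consequences} gives the consequences for homology, shellability, and purity.

\section{Background on Patterns, Injective Words, and Independence Complexes}\label{sec:background}

\subsection{Patterns and Point Configurations}

A \textbf{configuration} is a finite subset of $\R^2$ in which no two points share an $x$-coordinate or a $y$-coordinate. An \textbf{embedding} of one configuration in another is a map which preserves the strict order of both coordinates. The \textbf{plot} of $\sigma\in S_k$ is the configuration
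\[
\Gamma=\{(i,\sigma(i)) : i\in[k]\}.
\]
The coordinates of a point of $\Gamma$ are its \textbf{position} and its \textbf{value}. We write $\Gamma^-$ for $\Gamma$ with its highest point removed. The plot of an injective word is defined in the same way. A configuration, or a word, \textbf{contains} $\sigma$ if $\Gamma$ embeds in it, or in its plot. Otherwise it \textbf{avoids} $\sigma$. The \textbf{complement} of $\sigma$ is given by $\sigma^c(i)=k+1-\sigma(i)$.

We need one classical count. By inclusion--exclusion, the proportion of permutations in $S_k$ with no ascending bond is $\sum_j(-1)^j\binom{k-1}{j}(k-j)!/k!$, which tends to $1/e$. The same holds for descending bonds. By a theorem of Wolfowitz \cite{Wolfowitz} and Kaplansky \cite{Kaplansky}, the proportion with no bond of either kind tends to $1/e^2$. These facts give the following.

\begin{proposition}\label{prop:bonds}
The proportion of permutations in $S_k$ with both an ascending and a descending bond tends to $(1-1/e)^2$.
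\end{proposition}

\subsection{Complexes of Injective Words}

An \textbf{injective word} on $[n]$ is a sequence of distinct elements of $[n]$, and a \textbf{subword} is any subsequence. The complex $\I_n^\sigma$ has one cell of dimension $r-1$ for each $\sigma$-avoiding injective word of length $r\geq1$. The closure of this cell is a simplex whose faces are the subwords. For $k\geq3$ a monotone permutation of $[n]$ avoids $\sigma$, so $\I_n^\sigma$ has dimension $n-1$. It is \textbf{pure} if all of its maximal words have length $n$. The \textbf{link} of a word $w$ is the complex whose face poset consists of the words of $\I_n^\sigma$ having $w$ as a subword. Replacing each letter $i$ by $n+1-i$ gives an isomorphism $\I_n^\sigma\cong\I_n^{\sigma^c}$.

A \textbf{shelling} is an ordering of the maximal cells in which each closed cell after the first meets the union of its predecessors in a nonempty collection of its own codimension one faces. This definition does not require purity. A shellable complex is homotopy equivalent to a wedge of spheres (see \cite[Section 13]{BW97} and \cite[Section 2.5]{EHH}), so its integral homology is torsion-free.

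A space $Y$ is a \textbf{homotopy retract} of a space $W$ if there are maps $Y\to W\to Y$ whose composite is homotopic to the identity. Then $\widetilde H_i(Y;\Z)$ is a direct summand of $\widetilde H_i(W;\Z)$ for every $i$. We write $*$ for the join, so $S^{a-1}*X$ is the $a$-fold suspension of $X$.

\subsection{Independence Complexes}

Our graphs have no multiple edges, but they may have loops. We regard a loop at $v$ as the edge $\{v\}$. The \textbf{independence complex} $\Ind(H)$ consists of the sets of vertices which contain no edge of $H$. In a graph on $[m]$, two edges $\{u,v\}$ and $\{u',v'\}$ are \textbf{nested} if $u<u'<v'<v$.

\begin{definition}
A graph on $[m]$ is \textbf{narrow} if each vertex lies in at most three edges and no four edges are pairwise nested.
\end{definition}

Narrow graphs realize all finite complexes up to suspension. This is a combination of known ideas: Csorba's observation that subdividing an edge with three new vertices suspends the independence complex \cite{Csorba}, Barmak's reduction to maximum degree three \cite{Barmak}, and the fact that subdividing a graph can bound its nesting, for which see Dujmovi\'c and Wood \cite{DW}. We include a proof.

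\begin{lemma}\label{lem:narrow}
For every nonempty finite simplicial complex $X$, there is a narrow graph $H$ such that $\Ind(H)$ is homotopy equivalent to an iterated suspension of $X$.
\end{lemma}

\begin{proof}
Let $G$ be a loopless graph, let $u$ be a vertex, and let $U$ be a nonempty set of neighbors of $u$. Form $G'$ by deleting the edges between $u$ and $U$, adding a path $u,p,q,r$ with three new vertices, and joining $r$ to each vertex of $U$. We claim that $\Ind(G')$ is homotopy equivalent to the suspension of $\Ind(G)$.

Write $\st$ for closed stars in $\Ind(G')$. Then $\Ind(G')$ is the union of the cone $\st(q)$ and the subcomplex $\st(p)\cup\st(r)$. The latter is contractible because $\st(p)$, $\st(r)$, and their intersection are cones. A face lies in both $\st(q)$ and $\st(p)\cup\st(r)$ exactly when it contains none of $p,q,r$ and either misses $u$ or misses all of $U$. These are the faces of $\Ind(G)$. A union of two contractible subcomplexes is homotopy equivalent to the suspension of their intersection, which proves the claim.

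The barycentric subdivision of $X$ is a flag complex, so it is $\Ind(G)$ for a loopless graph $G$. The operation above with $|U|=2$ lowers the degree of $u$ by one, preserves the other degrees, and creates vertices of degree at most three. So we may assume that $G$ has maximum degree at most three. The operation with $|U|=1$ subdivides an edge with three new vertices. It therefore suffices to give a narrow ordering of the graph obtained by subdividing every edge of $G$ with $2T$ new vertices, for some multiple $T$ of three.

Put the vertices of $G$ in level $0$, in any order. Put each new vertex in level $i$, where $i\in[T]$ is its distance to the nearer end of its edge. Each of the levels $1,\dots,T$ has one vertex for each half-edge of $G$. Order level $1$ compatibly with the order of the neighbors in level $0$. Order level $T$ so that the two halves of each edge are consecutive. If $T$ is large, we can order the other levels so that the orders of the half-edges in successive levels differ by at most one adjacent transposition. Now list all vertices level by level.

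An edge within level $T$ joins consecutive vertices, so no edge is nested inside it. Every other edge joins two successive levels. Hence, among four pairwise nested edges, the outer three would all join the same two levels. But between two successive levels there is at most one nested pair of edges. Thus, the graph is narrow.
\end{proof}

\section{Generic Patterns: Definition and Abundance}\label{sec:generic}

From now on $k$ is larger than a sufficiently large absolute constant, logarithms are natural, and
\[
\lambda=\lceil(\log k)^2\rceil,\qquad D=k^{3/4}.
\]
A \textbf{core} of $\sigma$ is a single point of $\Gamma$ or a bond. Its \textbf{left} and \textbf{right guards} are the points immediately before and after it in position. These are its \textbf{horizontal guards}. Its \textbf{lower} and \textbf{upper guards} are the points immediately below and above it in value. These are its \textbf{vertical guards}. A point of $\Gamma$ is \textbf{crowded} if some other point differs from it by at most $\lambda$ in both coordinates.

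\begin{definition}\label{def:generic}
A permutation $\sigma\in S_k$ is \textbf{generic} if it satisfies the following conditions.
\begin{itemize}
\item[(G1)] If $I,J\subseteq[k]$ are intervals with $|I||J|\geq5k\log k$, then $\Gamma$ meets $I\times J$.
\item[(G2)] At most $\lambda^3$ points of $\Gamma$ are crowded.
\item[(G3)] Let $F$ and $L$ be the first and last points of $\Gamma$. There are an ascending bond $A$, a descending bond $B$, and points $E,E'$, with $E$ to the left of and below $E'$, such that the six cores $F,L,A,B,E,E'$ satisfy:
\begin{itemize}
\item[(a)] the six cores, their twelve vertical guards, and the highest point are pairwise more than $D$ apart in position;
\item[(b)] the six cores, their ten horizontal guards, the highest point, and the lowest point are pairwise more than $D$ apart in value.
\end{itemize}
\end{itemize}
We let $\G_k$ be the set of $\sigma\in S_k$ such that both $\sigma$ and $\sigma^c$ are generic. For small $k$ we set $\G_k=\emptyset$.
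\end{definition}

Informally, (G1) says that the plot has no large empty rectangle, (G2) says that few points can be confused with a nearby point, and (G3) keeps the finitely many special points out of one another's way.

\begin{lemma}\label{lem:generic}
Only $o(k!)$ permutations in $S_k$ have both kinds of bond and fail to be generic.
\end{lemma}

\begin{proof}
Let $\sigma$ be uniformly random. A given rectangle as in (G1) is empty with probability at most $(1-|J|/k)^{|I|}\leq k^{-5}$, and there are at most $k^4$ rectangles. So (G1) fails with probability at most $1/k$. The expected number of crowded points is at most $k\cdot2\lambda\cdot2\lambda/(k-1)\leq5\lambda^2$. So (G2) fails with probability at most $5/\lambda$ by Markov's inequality.

For (G3), consider triples $(\sigma,A,B)$ with $A$ an ascending and $B$ a descending bond of $\sigma$. Such bonds are disjoint. Contracting each to a point gives a bijection with permutations $\tau\in S_{k-2}$ having an ordered pair of distinct marked positions. There are thus $(k-2)!(k-2)(k-3)\leq k!$ triples. It suffices to show that a uniformly random triple satisfies (G3), for some $E$ and $E'$, with probability $1-o(1)$.

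Let $R=\lceil\log k\rceil$. Call a position of $\tau$ special if it is $1$, $k-2$, a marked position, or one of the $R$ test positions $\lfloor i(k-2)/(R+1)\rfloor$ with $i\in[R]$. The unmarked special positions are pairwise more than $D$ apart. Reveal the following data, one item at a time:
\begin{itemize}
\item[(i)] the two marked positions;
\item[(ii)] the values at the special positions;
\item[(iii)] the values at the positions adjacent to special positions;
\item[(iv)] the positions of the values adjacent to those found in (ii), and the position of the value $k-2$.
\end{itemize}
Declare failure if a position found in (i) or (iv) is within $D$ of another special position or of one found earlier. Also declare failure if a value found in (ii) or (iii) is within $D$ of $1$, of $k-2$, or of one found earlier. Until failure occurs, each item is conditionally uniform on a set of $k-O(R)$ possibilities, of which $O(RD)$ cause failure. There are $O(R)$ items, so failure has probability $O(R^2D/k)=o(1)$.

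The values at the test positions are decreasing with probability $1/R!$. Otherwise two test positions give an increasing pair $E,E'$. If failure has not occurred, then expanding the marked points into bonds preserves the guards and the extreme points, and it decreases no distance. Hence, (G3) holds.
\end{proof}

Complementation preserves the property of having both kinds of bond. So Lemma~\ref{lem:generic} and Proposition~\ref{prop:bonds} give part (1) of Theorem~\ref{thm:intro}.

\begin{corollary}\label{cor:density}
The set $\G_k$ contains all but $o(k!)$ of the permutations with both kinds of bond, and $|\G_k|/k!\to(1-1/e)^2$.
\end{corollary}

\section{Encoding a Graph by Incomplete Copies of a Pattern}\label{sec:config}

Throughout this section and the next, we fix a generic $\sigma\in S_k$, six cores as in (G3), and a narrow graph $H$ on $[m]$. We also assume that
\begin{equation}\label{eq:wlog}
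\text{the lower guard of $F$ is to the left of the upper guard of $F$.}
\end{equation}
Complementation interchanges these two guards. So if $\sigma\in\G_k$, then one of $\sigma$ and $\sigma^c$ satisfies all of our assumptions.

\subsection{Construction of the Configuration}

A \textbf{copy} is the image $P$ of an embedding $\iota$ into $\R^2$ of $\Gamma$ with one or two points removed. The removed points are its \textbf{holes}. Each of our copies uses one or two of the six cores and has one hole in each core it uses.

We split a copy into \textbf{column blocks} as follows. Each horizontal guard of a core used by the copy is a block by itself, and so is each point of such a core which is not a hole. The remaining points fall into maximal sets with consecutive positions. These are the other column blocks, which we call \textbf{runs}. There is one exception. If the core is $F$, we cut its single run into two runs, halfway between the positions of the two vertical guards of $F$. We define \textbf{row blocks} and row runs in the same way using values and vertical guards, with no exception. A copy is specified by giving the $x$-coordinates of its column blocks and the $y$-coordinates of its row blocks.

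For $v\in[m]$, let $c_v=(40v,40v)$. We attach six copies $P_1^v,\dots,P_6^v$ to each vertex $v$ and one copy $P_e$ to each edge $e$. The core of each $P_i^v$ is placed at $c_v$. If $e=\{u,v\}$ with $u<v$, then $P_e$ has holes $E$ and $E'$, placed at $c_u$ and $c_v$ respectively. If $e=\{v\}$, then $P_e$ has the single hole $E$, placed at $c_v$.

Table~\ref{tab:copies} says what it means to place a core at $c_v$. All of its coordinates are relative to $c_v$, and $t^*$ denotes a number within $1/10$ of $t$.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c|c|c}
copy & core & hole & other point & $x$ of left & $x$ of right & $y$ of vertical\\
 & & & of the core & guard & guard & guards\\ \hline
$P_1^v$ & $F$ & $F$ & none & none & $-7$ & $-2,\ 2$\\
$P_2^v$ & $B$ & left point & $(-5,-1)$ & $-8$ & $-4$ & $-4^*,\ 4^*$\\
$P_3^v$ & $A$ & right point & $(-5,-1)$ & $-6$ & $-1$ & $-4^*,\ 4^*$\\
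$P_4^v$ & $A$ & left point & $(5,1)$ & $1$ & $6$ & $-4^*,\ 4^*$\\
$P_5^v$ & $B$ & right point & $(5,1)$ & $4$ & $8$ & $-4^*,\ 4^*$\\
$P_6^v$ & $L$ & $L$ & none & $7$ & none & $-3,\ 3$\\ \hline
$P_e$, $v\in e$ & $E$ or $E'$ & the core & none & $-2^*$ & $2^*$ & $-4^*,\ 4^*$
\end{tabular}
\caption{The cores placed at $c_v$, in coordinates relative to $c_v$.}
\label{tab:copies}
\end{table}

The two column runs of $P_1^v$ receive $x$-coordinates $(40v-3)^*$ and $(40v+3)^*$. All other runs are placed by the following rule, which applies to $x$-coordinates for column runs and to $y$-coordinates for row runs. If the copy has one core, placed at $c_v$, then a run before the core is at $(40v-9)^*$ and a run after the core is at $(40v+9)^*$. If the copy has two cores, placed at $c_u$ and $c_v$ with $u<v$, then its three runs are at $(40u-9)^*$, $(40u+9)^*$, and $(40v+9)^*$.

Within each run we keep the order given by $\sigma$. We choose the starred coordinates so that different column blocks occupy disjoint short intervals, and likewise for row blocks. The copies $P_2^v$ and $P_3^v$ share the point $c_v+(-5,-1)$, and $P_4^v$ and $P_5^v$ share $c_v+(5,1)$. Apart from these shared points, all coordinates are distinct.

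\begin{definition}
Let $\Pi$ be the union of all the copies. For $S\subseteq[m]$, let
\[
\Pi_S=\Pi\cup\{c_v : v\in S\}.
\]
\end{definition}

There are at most $9m$ copies, so $|\Pi|\leq9km$. We regard each added point $c_v$ as a block by itself. Two features of the construction will be used repeatedly.
\begin{itemize}
\item[(B1)] The smallest closed vertical strip containing a column block contains no other point of $\Pi_S$. The same holds for row blocks and horizontal strips.
\item[(B2)] Let $g$ be a vertical guard of a core used by a copy. The $2\lambda^4+1$ points of $\Gamma$ with position within $\lambda^4$ of that of $g$ lie in $\Gamma^-$ and in one column run of that copy. The same holds for horizontal guards, values, and row runs.
\end{itemize}
Property (B2) follows from (G3) because $\lambda^4<D/3$. In particular, by \eqref{eq:wlog}, the vertical guards in $P_1^v$ are at $c_v+(-3^*,-2)$ and $c_v+(3^*,2)$.

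\begin{lemma}\label{lem:blocking}
\begin{itemize}
\item[(1)] Let $v\in[m]$, and let $x$ be a real number with $|x-40v|>1$ which is not the $x$-coordinate of a point of $\Pi$. Then $\Pi\cup\{(x,40v)\}$ contains $\sigma$.
\item[(2)] If $S$ contains an edge of $H$, then $\Pi_S$ contains $\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
By Table~\ref{tab:copies}, the point $(x,40v)$ fills the hole of $P_1^v,\dots,P_6^v$ when $x-40v$ lies in
\[
(-\infty,-7),\quad(-8,-5),\quad(-5,-1),\quad(1,5),\quad(5,8),\quad(7,\infty),
\]
respectively. These intervals cover all reals of absolute value greater than $1$ except $\pm5$, and $40v\pm5$ are $x$-coordinates of points of $\Pi$. This proves (1). If $e\subseteq S$, then the points $c_v$ with $v\in e$ fill the holes of $P_e$. This proves (2).
\end{proof}

\subsection{There Are No Other Occurrences}

We now prove the converse of Lemma~\ref{lem:blocking}(2), in the stronger form in which $\Gamma$ is replaced by $\Gamma^-$. The first step finds one copy which receives a fixed fraction of any occurrence. It is here that narrowness of $H$ makes the argument independent of $m$.

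\begin{lemma}\label{lem:bigblock}
Let $S\subseteq[m]$ and let $\varphi:\Gamma^-\to\Pi_S$ be an embedding. Then some column block contains the images of at least $k/576$ points.
\end{lemma}

\begin{proof}
Let $Z_v=(40v-20,40v+20)$. Call $Z_v\times\R$ a column zone and $\R\times Z_v$ a row zone. Every point of $\Pi_S$ lies in a cell $Z_u\times Z_v$ such that $u=v$ or $\{u,v\}$ is an edge. In particular, each row zone has at most four nonempty cells.

Suppose that every column zone receives fewer than $k/16$ points. Merging consecutive column zones greedily from the left, we divide $\Gamma^-$ into eight groups of at least $k/16$ points each, with different groups using different column zones. Indeed, we can make the first seven groups have fewer than $k/8$ points each, and this leaves at least $k/16$ points for the last. Let $I_1,\dots,I_8$ be the intervals of positions spanned by the groups, from left to right.

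The points sent to any one row zone have values forming an interval $J\subseteq[k-1]$. If $|J|\geq k/16$, then (G1) gives a point in each $I_i\times J$, and this row zone would have eight nonempty cells. So every row zone also receives fewer than $k/16$ points. Merging row zones in the same way gives intervals of values $J_1,\dots,J_8\subseteq[k-1]$, from bottom to top, each of size at least $k/16$.

By (G1), each rectangle $I_i\times J_{9-i}$ contains a point of $\Gamma^-$. The images of these eight points lie in cells $Z_{u_i}\times Z_{v_i}$ with
\[
u_1<\dots<u_8\qquad\text{and}\qquad v_1>\dots>v_8.
\]
At most one index has $u_i=v_i$. The indices with $u_i<v_i$ give pairwise nested edges, so there are at most three of them. The same holds for those with $u_i>v_i$. This accounts for only seven indices, a contradiction.

Hence, some column zone $Z_v\times\R$ receives at least $k/16$ points. This zone contains three column blocks of $P_1^v$, two of $P_6^v$, four unshared ones from each of $P_2^v,\dots,P_5^v$, two shared points, possibly $c_v$, and at most four from each of at most three copies $P_e$. That is at most $36$ blocks, and the lemma follows.
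\end{proof}

The second step shows that the occurrence agrees with that copy at all of its guards.

\begin{lemma}\label{lem:guards}
Let $S\subseteq[m]$ and let $\varphi:\Gamma^-\to\Pi_S$ be an embedding. Then there is a copy $P$, with defining embedding $\iota$, such that $\varphi(g)=\iota(g)$ for every guard $g$ of every core used by $P$.
\end{lemma}

\begin{proof}
The block given by Lemma~\ref{lem:bigblock} is a run of some copy $P$. By (B1), there is an interval $I$ of positions with $|I|\geq k/576$ such that every point of $\Gamma^-$ with position in $I$ is sent into $P$.

The copy $P$ has at most seven row blocks. Removing their closed horizontal strips from the plane leaves at most eight open strips, none of which meets $P$. The points sent into one of these open strips have values forming an interval $J\subseteq[k-1]$, and $I\times J$ contains no point of $\Gamma$. So $|J|<2880\log k$ by (G1). By (B1), every point of $\Gamma^-$ not sent into an open strip is sent into $P$. Thus, the set $\Gamma_0=\varphi^{-1}(P)$ satisfies
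\[
|\Gamma\setminus\Gamma_0|\leq1+8\cdot2880\log k\leq\lambda.
\]

Consider the embedding $\psi=\iota^{-1}\circ\varphi:\Gamma_0\to\Gamma$. If $p\in\Gamma_0$ has position $i$, then at least $i-1-\lambda$ points of $\Gamma_0$ lie to its left and at least $k-i-\lambda$ lie to its right. So the position of $\psi(p)$ differs from $i$ by at most $\lambda$. The same holds for values. Hence, $\psi(p)=p$ unless $p$ is crowded. Call $p\in\Gamma_0$ \textbf{anchored} if $\varphi(p)=\iota(p)$. By (G2), the number of points of $\Gamma$ which are not anchored is at most $\lambda+\lambda^3<\lambda^4$.

Let $g$ be a vertical guard of a core used by $P$. There are anchored points $p$ to the left of $g$ and $p'$ to the right of $g$, both within $\lambda^4$ of $g$ in position. Let $Q$ be the set of points of $\Gamma$ strictly between $p$ and $p'$ in position. By (B2), the set $Q\cup\{p,p'\}$ lies in $\Gamma^-$ and in one column run. By (B1), the points of $\Pi_S$ horizontally between $\iota(p)$ and $\iota(p')$ are exactly those of $\iota(Q)$. Therefore, $\varphi$ and $\iota$ both map $Q$ onto $\iota(Q)$ preserving the horizontal order. So they agree on $Q$, and in particular at $g$. For a horizontal guard, exchange the roles of the two coordinates.
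\end{proof}

\begin{theorem}\label{thm:avoid}
If $S\in\Ind(H)$, then $\Gamma^-$ does not embed in $\Pi_S$.
\end{theorem}

\begin{proof}
Suppose $\varphi$ is an embedding, and take $P$ from Lemma~\ref{lem:guards}. Each core used by $P$ lies in $\Gamma^-$ by (G3). Since $\varphi$ agrees with $\iota$ on the guards, $\varphi$ sends this core into its \textbf{box}, by which we mean the open rectangle horizontally between its horizontal guards and vertically between its vertical guards. The box is unbounded on one side for the cores $F$ and $L$.

Consider a core placed at $c_v$, and use coordinates relative to $c_v$. Its box lies in the band $|y|<5$. The points of $\Pi_S$ in this band are
\[
(-5,-1),\qquad(-3^*,-2),\qquad(3^*,2),\qquad(5,1),
\]
the point $(0,0)$ if $v\in S$, and the vertical guards of the cores other than $F$ placed at $c_v$. These last points satisfy $|y|\geq3$. They also satisfy $|x|>8$, because they lie in column runs by (B2). Consequently, they lie in none of the boxes at $c_v$. Table~\ref{tab:copies} now gives the contents of each box.
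\begin{itemize}
\item The boxes of $P_1^v$ and $P_6^v$ are empty.
\item The box of $P_2^v$ contains only $(-5,-1)$, and the box of $P_5^v$ contains only $(5,1)$. In both cases the core has two points.
\item The box of $P_3^v$ contains only $(-5,-1)$ and $(-3^*,-2)$. The box of $P_4^v$ contains only $(3^*,2)$ and $(5,1)$. Both pairs are descending, while the core $A$ is ascending.
\item The box of $P_e$ at $c_v$ is empty if $v\notin S$. Since $S$ is independent, each edge $e$ has such a vertex $v$.
\end{itemize}
In every case some core of $P$ does not embed in its box. This is a contradiction.
\end{proof}

\section{Universality via Links Which Are Retracts}\label{sec:universal}

The results of Section~\ref{sec:config} produce a word whose link is $\Ind(H)$. In general the homology of a link says nothing about the homology of the whole complex. To pass from one to the other, we pair each letter of the word with a harmless new letter. Reversing pairs then produces a sphere, which is a join of copies of the circle $\I_2$ from the introduction.

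Fix $n\geq19km$ with $n\equiv m\pmod 2$, and put $N=|\Pi|$. Then $n-m-2N$ is even and nonnegative. Label the points of $\Pi_{[m]}$ by $1,\dots,N+m$ from bottom to top. Let $\ell_v$ be the label of $c_v$, and let $\pi_1,\dots,\pi_N$ be the labels of the points of $\Pi$ from left to right.

Let $d_1,\dots,d_N$ be the letters $N+m+1,\dots,2N+m$, listed in increasing order if $k$ precedes $k-1$ in $\sigma$, and in decreasing order otherwise. We call them \textbf{spacers}. For $i\in[N]$, define a word of length two by
\[
b_i=\begin{cases}
d_i\pi_i & \text{if the point labeled $\pi_i$ has $x$-coordinate $40v-1$ for some $v$,}\\
\pi_id_i & \text{otherwise.}
\end{cases}
\]
Cut the increasing word on the \textbf{tail letters} $2N+m+1,\dots,n$ into consecutive pairs $b_{N+1},\dots,b_t$, where $t=(n-m)/2$. Set
\[
w=b_1b_2\cdots b_t.
\]

The letters missing from $w$ are $\ell_1,\dots,\ell_m$. The points of $\Pi$ with $x$-coordinates $40v-1$ and $40v+1$ are horizontally consecutive. Their labels are adjacent in $w$, with the first ending one pair and the second beginning the next. We call the place between them \textbf{slot $v$}. For $S\subseteq[m]$, let $w_S$ be obtained from $w$ by inserting $\ell_v$ in slot $v$ for each $v\in S$.

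\begin{lemma}\label{lem:words}
\begin{itemize}
\item[(1)] If $S\in\Ind(H)$, then every word obtained from $w_S$ by reversing some, possibly none, of the pairs $b_i$ avoids $\sigma$.
\item[(2)] Every word of $\I_n^\sigma$ which has $w$ as a subword is $w_S$ for some $S\in\Ind(H)$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider an occurrence of $\sigma$ in a word as in (1). If it uses a tail letter, then its last entry is a tail letter. A tail letter is preceded by at most one larger letter, so $\sigma(k)\geq k-1$. This contradicts (G3). Thus, no tail letter is used.

If the occurrence uses two or more spacers, then its two largest entries are spacers. Reversing pairs does not change the relative order of the spacers, and this order was chosen to be opposite to that of the two largest entries of $\sigma$. So at most one spacer is used, and it can only be the largest entry. After all spacers and tail letters are deleted, what remains is the word of labels of $\Pi_S$ from left to right. Hence, $\Gamma^-$ embeds in $\Pi_S$, contrary to Theorem~\ref{thm:avoid}. This proves (1).

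If $\ell_v$ is inserted in $w$ anywhere except slot $v$, then the result contains $\sigma$ by Lemma~\ref{lem:blocking}(1). The slots are distinct, so every word of $\I_n^\sigma$ with subword $w$ equals $w_S$ for some $S$. The set $S$ is independent by Lemma~\ref{lem:blocking}(2). This proves (2).
\end{proof}

\begin{theorem}\label{thm:retract}
Let $\sigma\in\G_k$, let $H$ be a narrow graph on $[m]$ with $m\geq1$, and let $n\geq19km$ satisfy $n\equiv m\pmod2$. Then some word of length $n-m$ in $\I_n^\sigma$ has link $\Ind(H)$. Moreover, $S^{n-m-1}*\Ind(H)$ is a homotopy retract of $\I_n^\sigma$.
\end{theorem}

\begin{proof}
Since $\I_n^\sigma\cong\I_n^{\sigma^c}$, we may assume \eqref{eq:wlog}. The link of $w$ is $\Ind(H)$ by Lemma~\ref{lem:words}.

Let $C_i$ be the circle whose two edges are $b_i$ and its reverse. Then $C=C_1*\cdots*C_t$ is a sphere of dimension $2t-1=n-m-1$, and $w$ is one of its top cells. Let $Y$ be the complex of all subwords of the words in Lemma~\ref{lem:words}(1). It is a subcomplex of $\I_n^\sigma$. A word of $Y$ is determined by its restrictions to the letters of each pair and by the set of letters $\ell_v$ it uses, and these data may be chosen independently. So $Y\cong C*\Ind(H)$.

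Let $W$ be the subcomplex of $\I_n^\sigma$ consisting of the words which do not have $w$ as a subword. Then $Y\cap W=C^\circ*\Ind(H)$, where $C^\circ$ is $C$ with the open cell $w$ removed. We check by induction on $t$ that $C^\circ$ is contractible. For $t=1$ it is an edge. For $t>1$, write $C=C'*C_t$. Then $C^\circ$ is the union of $(C')^\circ*C_t$ and $C'*C_t^\circ$, which meet in $(C')^\circ*C_t^\circ$. All three of these complexes are contractible, and hence so is $C^\circ$.

It follows that $Y\cap W$ is contractible, so the quotient map $Y\to Y/(Y\cap W)$ is a homotopy equivalence. By Lemma~\ref{lem:words}(2), we have $\I_n^\sigma=Y\cup W$. The quotient map therefore factors as
\[
Y\hookrightarrow\I_n^\sigma\longrightarrow\I_n^\sigma/W=Y/(Y\cap W).
\]
Composing with a homotopy inverse shows that $Y$ is a homotopy retract of $\I_n^\sigma$.
\end{proof}

Together with Lemma~\ref{lem:narrow}, this gives part (2) of Theorem~\ref{thm:intro}.

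\begin{theorem}\label{thm:universal}
Let $\sigma\in\G_k$ and let $X$ be a finite simplicial complex. For every sufficiently large $n$, some iterated suspension of $X$ is a homotopy retract of $\I_n^\sigma$.
\end{theorem}

\begin{proof}
After suspending once, we may assume that $X$ is nonempty. Take $H$ from Lemma~\ref{lem:narrow}. Adding a last vertex which lies in a loop and in no other edge keeps $H$ narrow and does not change $\Ind(H)$. So we may choose the parity of the number of vertices to match that of $n$. Now apply Theorem~\ref{thm:retract}.
\end{proof}

\section{Consequences for Homology, Shellability, and Purity}\label{sec:consequences}

We first answer the shellability question of \cite{EHH}.

\begin{corollary}\label{cor:torsion}
Let $\sigma\in\G_k$ and let $M$ be a finitely generated abelian group. For every sufficiently large $n$, the group $M$ is a direct summand of $\widetilde H_i(\I_n^\sigma;\Z)$ for some $i$. In particular, for all sufficiently large $n$, the complex $\I_n^\sigma$ is not homotopy equivalent to a wedge of spheres and is not shellable.
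\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:universal} to a finite complex $X$ with $H_1(X;\Z)\cong M$. For the last statement, take $M=\Z/2\Z$.
\end{proof}

Concentration of homology in the top degree also fails over the rationals, and by a wide margin.

\begin{corollary}\label{cor:degrees}
Let $\sigma\in\G_k$, $r\geq1$, and $n\geq19k(r+1)$. Then $\Z$ is a direct summand of $\widetilde H_{n-1-r}(\I_n^\sigma;\Z)$, and $\I_n^\sigma$ has a maximal word of length $n-r$.
\end{corollary}

\begin{proof}
If $n\equiv r\pmod2$, let $H$ consist of $r$ disjoint loops. Then $m=r$ and $\Ind(H)=\{\emptyset\}$. Otherwise, let $H$ be the disjoint union of $r-1$ loops and one ordinary edge. Then $m=r+1$ and $\Ind(H)=S^0$. In both cases Theorem~\ref{thm:retract} shows that $S^{n-1-r}$ is a homotopy retract of $\I_n^\sigma$. Also, a maximal face of the link given by that theorem corresponds to a maximal word of length $n-r$.
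\end{proof}

Finally, both kinds of bond are needed for purity to fail. The following elementary observation should be compared with the purity results of \cite{EHH}. We include its proof and claim no novelty for it.

\begin{proposition}\label{prop:pure}
If $\sigma\in S_k$, $k\geq3$, has no ascending bond or has no descending bond, then $\I_n^\sigma$ is pure for every $n$.
\end{proposition}

\begin{proof}
By complementation, we may assume that $\sigma$ has no ascending bond. Let $u$ be a nonempty $\sigma$-avoiding word which misses a letter $a\in[n]$. Choose a letter $a'$ of $u$ closest in value to $a$, and insert $a$ next to $a'$ so that the two form an ascent. An occurrence of $\sigma$ in the new word must use $a$. If it also used $a'$, then $\sigma$ would have an ascending bond. If it did not, then replacing $a$ by $a'$ would give an occurrence in $u$. So the new word avoids $\sigma$, and $u$ is not maximal.
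\end{proof}

\begin{corollary}\label{cor:pure}
The proportion of $\sigma\in S_k$ for which $\I_n^\sigma$ is pure for every $n$ tends to $2/e-1/e^2$ as $k\to\infty$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:pure}, every pattern lacking one kind of bond has this property. By Corollaries~\ref{cor:density} and~\ref{cor:degrees}, only $o(k!)$ other patterns have it. By Proposition~\ref{prop:bonds}, the limit is $1-(1-1/e)^2=2/e-1/e^2$.
\end{proof}

\begin{remark}
Our patterns are long, and we have not tried to optimize any constant. The argument gives no useful bound on the length of the shortest pattern whose complexes have torsion. It also does not decide whether the $h$-numbers of $\I_n^\sigma$ are always nonnegative.
\end{remark}

\end{document}
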